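\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof that metric pair correlations\\
have no Khintchine threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An increasing sequence $(a_n)_n$ of positive integers has the metric pair
correlation property if $(a_n\alpha)_n$ mod 1 has Poissonian pair
correlations for almost all $\alpha$. A theorem of Aistleitner, Lachmann and
Technau states that the first $N$ terms of such a sequence can have additive
energy $\gg N^3/(\log N)^{3/4+\eps}$. We give a short proof, which also
allows $3/4+\eps$ to be replaced by any positive exponent. The sequence is
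explicit: it consists of the powers of two, together with generalised
arithmetic progressions of large dimension. Apart from the classical fact
that $(2^n)_n$ has the metric pair correlation property, the main
ingredients are two union bounds, the pigeonhole principle and the
Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Let $(x_n)_n$ be a sequence of real numbers, and write $\|x\|$ for the
distance from $x$ to $\Z$. The sequence has \emph{Poissonian} pair
correlations if, for every $s\geq0$, the quantity
\begin{equation}\label{eq:R}
R(s,N)=\frac1N\,\#\bigl\{1\leq i\neq j\leq N:\ \|x_i-x_j\|\leq s/N\bigr\}
\end{equation}
tends to $2s$ as $N\to\infty$. A strictly increasing sequence $(a_n)_n$ of
positive integers has the \emph{metric pair correlation property} if
$(a_n\alpha)_n$ has Poissonian pair correlations for Lebesgue almost all
$\alpha\in[0,1]$. The standard examples are the squares and higher powers
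\cite{rs}, and lacunary sequences \cite{rz}.

Aistleitner, Larcher and Lewko \cite{all} related this property to the
\emph{additive energy}
\[
E(A_N)=\#\bigl\{(b_1,b_2,b_3,b_4)\in A_N^4:\ b_1+b_2=b_3+b_4\bigr\}
\]
of the set $A_N=\{a_1,\dots,a_N\}$. Their work and its sequels give the
following picture.
\begin{itemize}
\item The property holds if $E(A_N)\ll N^{3-\eps}$ for some $\eps>0$
\cite{all}. It even holds if $E(A_N)\ll N^3/(\log N)^C$ with a sufficiently
large constant $C$, by Bloom and Walker \cite{bw}; see \cite{bm} for an
explicit value.
\item It fails unless $E(A_N)=o(N^3)$, by Bourgain's appendix to \cite{all}.
\item It can fail when $E(A_N)\asymp N^3\psi(N)$, for any sufficiently
regular decreasing function $\psi$ such that $\sum_N\psi(N)/N$ diverges
\cite{lt,ram}.
\end{itemize}
Bloom, Chow, Gafni and Walker \cite{bcgw} asked whether, for sequences with
$E(A_N)\sim N^3\psi(N)$ and $\psi$ weakly decreasing, the property is
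equivalent to the convergence of $\sum_N\psi(N)/N$. This would be an analogue
of Khintchine's theorem in Diophantine approximation. In response,
Aistleitner, Lachmann and Technau \cite[Theorem 1]{alt} gave, for every
$\eps>0$, a sequence with the metric pair correlation property and with
$E(A_N)\gg N^3/(\log N)^{3/4+\eps}$, far on the divergent side. The purpose
of this paper is to give a simple proof of their theorem, in the following
stronger form.

\begin{thm}\label{thm:main}
Let $\eps>0$. There is a strictly increasing sequence $(a_n)_n$ of positive
integers with the metric pair correlation property such that, for all
$N\geq2$,
\[
E(A_N)\gg\frac{N^3}{(\log N)^{\eps}}.
\]
\end{thm}

We keep the plan of \cite{alt}, which is to insert sparse blocks of large
energy into a lacunary sequence. In \cite{alt} the blocks are arithmetic
progressions with carefully chosen prime step sizes. Pairs within one block
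are treated by the metric theory of continued fractions, and pairs from
different blocks by variance estimates.\footnote{In the arXiv text of
\cite{alt}, the proof of Lemma 2 uses the convergence of
$\sum_j(\log j)/m_j$, where $m_j\asymp j^{1/4}$ are the step sizes of that
paper. As written, this series diverges. We have not compared this with the
journal version, and no result of \cite{alt} is used here.} We make two
changes. First, our blocks are progressions of large dimension, for which a
direct count replaces the primes and the continued fractions. Second, all
pairs from different blocks are handled by one deterministic inequality,
which replaces the variance estimates.

Like \cite{alt}, we take the behaviour of the lacunary part from the
literature. The following is the only result on pair correlations that we
quote.

\begin{thmA}[Rudnick and Zaharescu \cite{rz}]
For almost all $\alpha\in[0,1]$, the sequence $(2^n\alpha)_{n\geq1}$ has
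Poissonian pair correlations.
\end{thmA}

This concerns a sequence of minimal additive energy, and is also a special
case of \cite[Theorem 1]{all}. We note that Theorem \ref{thm:main} does not
settle the question, raised in \cite{alt}, of whether an energy of order
$N^3/\log\log N$ is compatible with the metric pair correlation property.

\section{Preliminaries}

\subsection{Construction of the sequence}

\paragraph*{Notation.} Fix an integer $k\geq2$ with $6/k\leq\eps$, and put
$d=k^2$. (For the theorem of \cite{alt}, the value $k=8$ suffices.) Implied
constants may depend on $k$, and any further dependence is shown by a
subscript. Lebesgue measure is denoted by $\lambda$.

\medskip
For $j\geq1$ and $x=(x_1,\dots,x_d)\in\Z^d$ we set
\[
m_j=\bigl\lceil j^{2/d}\bigr\rceil,\qquad
L_j=\bigl\lfloor(2^j/m_j^k)^{1/d}\bigr\rfloor,\qquad
\varphi_j(x)=\sum_{i=1}^d x_i\,4^{j(i-1)}.
\]
Reducing the first non-zero coordinate modulo $4^j$ shows that
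\begin{equation}\label{eq:nonzero}
\varphi_j(x)\neq0\qquad\text{whenever}\quad 0<\max_i|x_i|<4^j.
\end{equation}
Choose $j_0$ so large that $m_j\leq L_j\leq2^j/k$ and $2dj\leq2^j$ for all
$j\geq j_0$. For these $j$, we define the blocks
\[
B_j=\bigl\{2^{2^j}+\varphi_j(x):\ x\in\{1,\dots,L_j\}^d\bigr\},
\]
and we let $(a_n)_n$ be the increasing enumeration of
\[
\{2^n:\ n\geq1\}\ \cup\ \bigcup_{j\geq j_0}B_j.
\]
In the definition of $B_j$, the coordinates of $x$ are the digits of
$\varphi_j(x)$ in base $4^j$, so that $0<\varphi_j(x)<4^{dj}\leq2^{2^j}$.
Hence $B_j$ lies strictly between $2^{2^j}$ and $2^{2^j+1}$, and
\begin{equation}\label{eq:size}
\frac{2^j}{j^{2/k}}\ll\#B_j=L_j^d\leq\frac{2^j}{m_j^k}.
\end{equation}

\subsection{The heuristic behind the construction, and organisation of the
paper}

This subsection is motivation only. A block of size $\delta N$ with energy of
order $\delta^3N^3$ can disturb the pair correlations only if its dilate by
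$\alpha$ has clusters of about $1/\delta$ points at scale $1/N$. For the
block $\{1,\dots,\delta N\}$, a single $q\leq\delta^2N$ with
$\|q\alpha\|\leq\delta/N$ creates such clusters. This has probability about
$\delta^3$, which equals the normalised energy, and so suggests a Khintchine
threshold.

In large dimension, clusters are much rarer. The differences within a cluster
either span many independent directions, or they are crowded into a lattice
of small rank, in which case one of them is divisible by a large integer $m$.
The first alternative requires many independent coincidences. The second is
unlikely because only a proportion $m^{-d}$ of all vectors are divisible by
$m$. On the other hand, passing to dimension $d$ costs only a constant factor
in the energy.

Section \ref{sec:block} makes this precise. In Section \ref{sec:proof} we
combine the blocks with the powers of two.

\section{Analysing the contribution of a single block}\label{sec:block}

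In this section $j\geq j_0$, and we abbreviate $m_j,L_j,\varphi_j$ to
$m,L,\varphi$. Let $V$ be the set of those $v\in\Z^d$ whose coordinates all
have absolute value less than $L$. Given $\alpha$, we call a vector $v\in V$
\emph{resonant} if $\|\varphi(v)\alpha\|\leq2^{-j}$. By \eqref{eq:nonzero},
each non-zero $v\in V$ is resonant for a set of $\alpha\in[0,1]$ of measure
$2^{1-j}$. A standard use of the Fej\'er kernel extends this to several
vectors.

\begin{lem}\label{lem:indep}
If $v_1,\dots,v_k\in V$ are linearly independent, then
\[
\lambda\bigl\{\alpha\in[0,1]:\ v_1,\dots,v_k\text{ are all resonant}\bigr\}
\ll2^{-jk}.
\]
\end{lem}

\begin{proof}
Put $T=2^{j-1}$ and
\[
F(t)=\Bigl(\frac{\sin\pi Tt}{T\sin\pi t}\Bigr)^2
=\frac1T\sum_{|h|<T}\Bigl(1-\frac{|h|}T\Bigr)e^{2\pi iht}.
\]
Then $F\geq0$, and $F(t)\geq4/\pi^2$ for $\|t\|\leq1/(2T)=2^{-j}$. So the
measure in question is
\[
\ll\int_0^1F(\varphi(v_1)\alpha)\cdots F(\varphi(v_k)\alpha)\,\mathrm d\alpha.
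\]
Expanding the product gives the frequencies $\varphi(h_1v_1+\dots+h_kv_k)$
with $|h_1|,\dots,|h_k|<T$. Unless $h_1=\dots=h_k=0$, the vector
$h_1v_1+\dots+h_kv_k$ is non-zero, and its coordinates have absolute value
less than $kTL\leq4^j$. By \eqref{eq:nonzero}, the corresponding term
integrates to zero. Thus the integral equals $T^{-k}$.
\end{proof}

The next lemma is the heart of the argument. The pigeonholing modulo $m$ in
its proof is a classical device from the geometry of numbers, which goes back
to Minkowski; compare \cite{bhw}. A union bound over a small difference set
also appears in Bourgain's appendix to \cite{all}.

\begin{lem}\label{lem:cluster}
For almost all $\alpha\in[0,1]$, the following holds for all sufficiently
large $j$. For every arc $I\subset\mathbb R/\Z$ of length at most $2^{-j}$,
\[
\#\{b\in B_j:\ b\alpha\in I\}\leq m_j^{k-1}.
\]
\end{lem}

\begin{proof}
Consider the two events
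\begin{itemize}
\item[(i)] there are $k$ linearly independent resonant vectors;
\item[(ii)] there is a non-zero resonant vector in $m\Z^d$.
\end{itemize}
We have $\#V\leq(2L)^d$. So by Lemma \ref{lem:indep} and \eqref{eq:size},
event (i) has measure
\[
\ll(L^d2^{-j})^k\leq m^{-k^2}=m^{-d}.
\]
Since $m\leq L$, we have $\#(V\cap m\Z^d)\leq(3L/m)^d$. So event (ii) has
measure
\[
\ll(L/m)^d\,2^{-j}\leq m^{-d}.
\]
As $m_j^{-d}\leq j^{-2}$, the Borel--Cantelli lemma shows that for almost all
$\alpha$ neither event occurs once $j$ is large.

Fix such $\alpha$ and $j$, and let $\Lambda\subset\Z^d$ be the group
generated by the resonant vectors. Since (i) fails, $\Lambda$ is free abelian
of rank at most $k-1$. Let $S\subset\{1,\dots,L\}^d$ be the set of digit
vectors of those $b\in B_j$ for which $b\alpha\in I$. The difference of any
two elements of $S$ is resonant, so $S$ lies in a single coset of $\Lambda$.
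Since (ii) fails, distinct elements of $S$ lie in distinct cosets of
$m\Lambda$. Therefore $\#S\leq[\Lambda:m\Lambda]\leq m^{k-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\paragraph*{The additive energy.}
We may assume that $2^{j+2}\leq N<2^{j+3}$ for some $j\geq j_0$. The number
of terms of the sequence up to $\max B_j$ is
$2^j+\sum_{j_0\leq i\leq j}\#B_i<2^{j+2}$, so $B_j\subset A_N$. The sumset
$B_j+B_j$ has at most $(2L_j)^d=2^d\,\#B_j$ elements. By the Cauchy--Schwarz
inequality and \eqref{eq:size},
\[
E(A_N)\geq E(B_j)\geq\frac{(\#B_j)^4}{\#(B_j+B_j)}
\gg\frac{2^{3j}}{j^{6/k}}\gg\frac{N^3}{(\log N)^{\eps}}.
\]

\paragraph*{The pair correlations.}
Fix an $\alpha$ for which the conclusions of Theorem A and Lemma
\ref{lem:cluster} hold; almost every $\alpha$ qualifies. We show that
$R(s,N)\to2s$ for the sequence $(a_n\alpha)_n$. By monotonicity in $s$, it is
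enough to treat $s>0$. For finite sets $X,Y\subset\Z$, let
\[
P_s(X,Y)=\#\bigl\{(x,y)\in X\times Y:\ \|x\alpha-y\alpha\|\leq s/N\bigr\}.
\]
Pairs with $x=y$ are included, so our goal is
$P_s(A_N,A_N)=(2s+1+o(1))N$.

We compare $P_s$ with a sum of squares, as is done for instance in
\cite{alp}. For $t\in\Z/N\Z$, let $n_t(X)$ be the number of $x\in X$ with
$x\alpha\in[t/N,(t+1)/N)$ mod 1, and put
\[
\sigma(X)=\Bigl(\sum_t n_t(X)^2\Bigr)^{1/2}.
\]
Clearly $\#X\leq\sigma(X)^2\leq P_1(X,X)$. Two points at distance at most
$s/N$ lie in arcs whose indices differ by at most $s+1$ modulo $N$, so the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
P_s(X,Y)\leq\sum_{|h|\leq s+1}\ \sum_t n_t(X)\,n_{t+h}(Y)
\leq(2s+3)\,\sigma(X)\,\sigma(Y).
\end{equation}

Now split $A_N$ into the set $G=\{2,4,\dots,2^M\}$ of its powers of two and
the remaining set $H$. If $B_j$ meets $A_N$, then $A_N$ contains
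$2,4,\dots,2^{2^j}$, so $2^j\leq N$. Whenever $2^j\leq N$, our arcs have
length at most $2^{-j}$, and Lemma \ref{lem:cluster} and \eqref{eq:size}
yield
\[
\sigma(B_j)^2\leq\#B_j\cdot\max_t n_t(B_j)\ll_\alpha\frac{2^j}{m_j}.
\]
Here the implied constant absorbs the finitely many $j$ which the lemma
excludes. Since $m_j\to\infty$, the triangle inequality in $\mathbb R^N$
gives
\begin{equation}\label{eq:H}
\sigma(H)\leq\sum_{j_0\leq j\leq\log_2N}\sigma(B_j)
\ll_\alpha\sum_{j_0\leq j\leq\log_2N}\frac{2^{j/2}}{\sqrt{m_j}}
=o\bigl(\sqrt N\bigr).
\end{equation}
In particular $N-M=\#H\leq\sigma(H)^2=o(N)$, so $M/N\to1$.

Let $R_0$ be the function \eqref{eq:R} for the sequence $(2^n\alpha)_n$. For
any fixed $s'\in(0,s)$ and all large $N$, the value $R_0(sM/N,M)$ lies
between $R_0(s',M)$ and $R_0(s,M)$. By Theorem A it therefore tends to $2s$,
and so
\[
P_s(G,G)=M+M\,R_0(sM/N,M)=(2s+1+o(1))N.
\]
Taking $s=1$ shows that $\sigma(G)^2\leq(3+o(1))N$. Hence, by \eqref{eq:cs}
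and \eqref{eq:H}, both $P_s(G,H)$ and $P_s(H,H)$ are $o(N)$. We conclude that
\[
P_s(A_N,A_N)=P_s(G,G)+2P_s(G,H)+P_s(H,H)=(2s+1+o(1))N,
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{alp} C. Aistleitner, T. Lachmann and F. Pausinger,
Pair correlations and equidistribution,
\emph{J. Number Theory} 182 (2018), 206--220.

\bibitem{alt} C. Aistleitner, T. Lachmann and N. Technau,
There is no Khintchine threshold for metric pair correlations,
\emph{Mathematika} 65 (2019), 929--949; arXiv:1802.02659.

\bibitem{all} C. Aistleitner, G. Larcher and M. Lewko,
Additive energy and the Hausdorff dimension of the exceptional set in metric
pair correlation problems (with an appendix by J. Bourgain),
\emph{Israel J. Math.} 222 (2017), 463--485.

\bibitem{bm} T. Bera and E. Malavika,
Metric Poissonian pair correlation and additive energy, arXiv:2506.15274.

\bibitem{bhw} U. Betke, M. Henk and J. M. Wills,
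Successive-minima-type inequalities,
\emph{Discrete Comput. Geom.} 9 (1993), 165--175.

\bibitem{bcgw} T. F. Bloom, S. Chow, A. Gafni and A. Walker,
Additive energy and the metric Poissonian property,
\emph{Mathematika} 64 (2018), 679--700.

\bibitem{bw} T. F. Bloom and A. Walker,
GCD sums and sum-product estimates,
\emph{Israel J. Math.} 235 (2020), 1--11.

\bibitem{lt} T. Lachmann and N. Technau,
On exceptional sets in the metric Poissonian pair correlations problem,
arXiv:1708.08599.

\bibitem{ram} F. A. Ram\'irez,
A note on sequences not having metric Poissonian pair correlations,
arXiv:2008.02343.

\bibitem{rs} Z. Rudnick and P. Sarnak,
The pair correlation function of fractional parts of polynomials,
\emph{Comm. Math. Phys.} 194 (1998), 61--70.

\bibitem{rz} Z. Rudnick and A. Zaharescu,
A metric result on the pair correlation of fractional parts of sequences,
\emph{Acta Arith.} 89 (1999), 283--293.

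\end{thebibliography}

\end{document}
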